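\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{{\bf D}}
\newcommand{\q}{{\bf q}}
\newcommand{\y}{{\bf y}}
\newcommand{\alf}{{\underline\alpha}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
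\DeclareMathOperator{\sys}{sys}

\title{Zero-one laws for weighted uniform approximations on self-similar sets via transference of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove zero-one laws for improvements to Dirichlet's theorem on self-similar sets, with no assumption on separation or dimension. For every non-increasing function $g$, the set of $g$-Dirichlet vectors is null or conull for a nondegenerate self-similar measure, and the alternative is the same as for Lebesgue measure. In particular, the series criterion of Str\"ombergsson and Yu holds on the middle-third Cantor set. We also extend the inhomogeneous law of Kleinbock and Wadleigh to these measures. On products of Cantor sets both results hold for general weight functions. Finally, under two extra hypotheses, we obtain the inhomogeneous law for each fixed non-integer shift. This last result rests on an entropy argument in the space of grids.
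\end{abstract}

\section{Introduction and main results}

{\it Results quoted from the literature carry letters. Numbered statements are proved in this paper.}

\subsection{The classical setup: improving Dirichlet's theorem}

Let $n\ge1$, $d=n+1$ and $x\in\R^n$. We denote by $\Theta$ either the column $x$ or the row $x^\top$, and by $a\times b$ its size. All our statements apply to both choices. We write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the distance to the integer lattice.

Let $g:\R_+\to\R_+$ be non-increasing and $\eta\in\R^a$. The pair $(x,\eta)$ is called {\it $g$-Dirichlet} if
\begin{equation}\label{classical}
\|\Theta\q-\eta\|^a<g(T),\qquad 0<|\q|^b<T
\end{equation}
is solvable in $\q\in\Z^b$ for all large $T$. For Lebesgue measure, the size of the set of such $x$ is known. The homogeneous case was settled by Kleinbock and Wadleigh \cite{KW18} for $n=1$. Str\"ombergsson and Yu \cite{SY} settled it in general, completing the work \cite{KSY}.

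\begin{thm}\label{thmSY}
Let $g$ be continuous and decreasing, and let $F(T)=1-Tg(T)$ be positive and decreasing. The pair $(x,0)$ is $g$-Dirichlet for Lebesgue almost every $x$ if
\begin{equation}\label{SYseries}
\sum_l \frac1l\,F(l)^{\frac{d^2+d-4}2}\Big(\log\frac1{F(l)}\Big)^{\frac{d(d-1)}2}
\end{equation}
converges, and for almost no $x$ if it diverges.
\end{thm}

The inhomogeneous law is due to Kleinbock and Wadleigh \cite{KW19} for almost every shift, and to Kim and Kim \cite{KK} for a fixed one.

\begin{thm}\label{thmKW}
Let $\eta\notin\Z^a$. The pair $(x,\eta)$ is $g$-Dirichlet for Lebesgue almost every $x$ if
\begin{equation}\label{KWseries}
\sum_l\frac1{l^2g(l)}
\end{equation}
converges, and for almost no $x$ if it diverges.
\end{thm}

Neckrasov \cite{N} derived the law for almost every shift from the transference principle, and extended it to general weight functions.

Mahler \cite{Ma} asked how well points of the Cantor set can be approximated by rationals. For asymptotic approximation, the analog of Khintchine's theorem was obtained by Khalil and L\"uthi \cite{KL} for certain fractals of large dimension. B\'enard, He and Zhang \cite{BHZ1,BHZ2} then proved it for general self-similar measures. For uniform approximation, Simmons and Weiss \cite{SW} showed that Dirichlet's theorem can almost never be improved by a constant factor on such sets. Our aim is to find the exact thresholds.

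\subsection{Self-similar measures and weight functions: definitions}

Let $\phi_i(x)=\rho_iO_ix+b_i$ be finitely many similarities of $\R^n$, with $0<\rho_i<1$ and $O_i$ orthogonal. Let $p_i>0$ and $\sum p_i=1$. The associated {\it self-similar measure} is the probability measure satisfying $\sigma=\sum p_i(\phi_i)_*\sigma$. We call it {\it nondegenerate} if every affine hyperplane is $\sigma$-null. This holds whenever the support of $\sigma$ lies in no hyperplane. Throughout, $\sigma$ is a nondegenerate self-similar measure.

Let $\alf=(\alpha_1,\dots,\alpha_n)$ be continuous increasing functions $\R_+\to\R_+$ with
$$\alpha_i(1/T)=1/\alpha_i(T),\qquad \alpha_1(T)\cdots\alpha_n(T)=T .$$
Up to normalization, these are the weight functions of \cite{N}. Let $\cK\subset\R^n$ be a bounded open symmetric convex set such that the sets
$$\cK(T)=\diag(\alpha_1(T),\dots,\alpha_n(T))\,\cK$$
increase with $T$. A cube always has this property, and for equal weights $\alpha_i(T)=T^{1/n}$ every $\cK$ does. We replace \eqref{classical} by
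$$
\begin{array}{lll}
qx-\eta\in\Z^n+\cK(g(T)),& 0<|q|<T &\quad\text{for the column},\\[2pt]
\|\q\cdot x-\eta\|<g(T),& 0\ne\q\in\cK(T) &\quad\text{for the row}.
\end{array}
$$
We denote by $\D^\eta[g]$ the set of $x$ for which this system has an integer solution for all large $T$. Equal weights and $\cK=(-1,1)^n$ give back \eqref{classical}.

\begin{definition}\label{admissible}
The pair $(\sigma,\alf)$ is {\rm admissible} if $\liminf\limits_{T\to\infty}\frac{\log\alpha_i(T)}{\log T}>0$ for all $i$ and one of the following holds.
\begin{enumerate}
\item[(a)] For all $i$ and all large $T$ one has $\big|\frac{\log\alpha_i(T)}{\log T}-\frac1n\big|\le\varepsilon_\sigma$. Here $\varepsilon_\sigma>0$ depends only on $\sigma$ and is chosen in the proof of Lemma \ref{cylinders}.
\item[(b)] $\sigma=\sigma_1\times\dots\times\sigma_n$. Each $\sigma_i$ is generated, with equal probabilities, by maps $x\mapsto\rho x+b$ satisfying the open set condition, and $\rho$ is the same for all maps and all $i$.
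\end{enumerate}
\end{definition}

Thus equal weights are admissible for every $\sigma$. All weights $\alpha_i(T)=T^{r_i}$ with $r_i>0$, $\sum r_i=1$ are admissible for powers of the Cantor measure and for Lebesgue measure on $[0,1]^n$.

\subsection{Main result for homogeneous approximations}

\begin{theorem}\label{homogeneous}
Let $(\sigma,\alf)$ be admissible and $g$ be non-increasing. Then either $\D^0[g]$ is null for both $\sigma$ and Lebesgue measure, or it is conull for both.
\end{theorem}

The function $Tg(T)$ need not be monotone here. The proof does not need to know which alternative occurs, so every criterion for Lebesgue measure carries over.

\begin{corollary}\label{explicit}
In the setting of Theorem \ref{thmSY}, for every nondegenerate self-similar measure $\sigma$ one has $\sigma(\D^0[g])=1$ if \eqref{SYseries} converges, and $\sigma(\D^0[g])=0$ if it diverges.
\end{corollary}

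\subsection{Main result for pairs}

\begin{theorem}\label{pairs}
Let $(\sigma,\alf)$ be admissible and $g$ be non-increasing. For $\sigma$-almost every $x$ the following holds.
\begin{itemize}
\item If \eqref{KWseries} converges, then $x\in\D^\eta[g]$ for all $\eta\in\R^a$.
\item If \eqref{KWseries} diverges, then $\{\eta: x\in\D^\eta[g]\}$ is null for every nondegenerate self-similar measure on $\R^a$, and in particular for Lebesgue measure.
\end{itemize}
\end{theorem}

\subsection{Result for the fixed shift case}

\begin{theorem}\label{fixed}
Consider the system \eqref{classical}. Suppose that $g$ is non-increasing, that $Tg(T)$ is non-decreasing, and that the matrices $O_i$ generate a virtually abelian group. Then for every $\eta\notin\Z^a$ one has $\sigma(\D^\eta[g])=1$ if \eqref{KWseries} converges, and $\sigma(\D^\eta[g])=0$ if it diverges.
\end{theorem}

The condition on the $O_i$ always holds for $n\le2$, and it holds in every dimension for homotheties. There is no Diophantine condition on $\eta$.

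\begin{remark}
{\rm The deep input to all three theorems is the equidistribution theorem of \cite{BHZ2}, which concerns lattices. Theorem \ref{fixed} concerns grids and needs a further argument. We do not treat matrices with $\min(a,b)\ge2$, or weights far from equal when $\sigma$ is not as in (b). We expect that the two extra hypotheses of Theorem \ref{fixed} are unnecessary, but we do not remove them.}
\end{remark}

\subsection{Structure of the paper}

Section \ref{geometry} passes to lattices and grids, lists the known results we use, and states a general comparison theorem for shrinking targets. Section \ref{applications} gives explicit consequences. All proofs are in Section \ref{proofs}.

\section{On geometry and dynamics}\label{geometry}

\subsection{Relation to geometry of numbers}

Let $X$ be the space of unimodular lattices in $\R^d=\R^a\times\R^b$, with Haar probability measure $\mu$. We write $\Lambda^*$ for the dual lattice and $\sys\Lambda$ for the length of a shortest nonzero vector. Let $\widehat X$ be the space of pairs $(\Lambda,v)$ with $v\in\R^d/\Lambda$. Such a pair represents the grid $\Lambda-v$. Let $\widehat X_q\subset\widehat X$ be the set where $v$ has order exactly $q$. It is a congruence cover of $X$ of degree at most $q^d$.

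Distances come from right invariant metrics on the corresponding groups. We denote by $\|f\|_l$ the $C^l$ norm and by $\cS(f)$ the $L^2$ Sobolev norm of order $l$, where $l$ is fixed and large. Put
$$
u_x=\begin{pmatrix}I_a&\Theta\\0&I_b\end{pmatrix},\qquad
h_t=\begin{pmatrix}e^{\lambda_+t}I_a&0\\0&e^{-\lambda_-t}I_b\end{pmatrix},\qquad
\lambda_+=\frac bd,\quad\lambda_-=\frac ad ,
$$
so that $h_tu_xh_{-t}=u_{e^tx}$. For the column and the row respectively, put
$$
\begin{array}{ll}
a_t=\diag(\alpha_1(e^t),\dots,\alpha_n(e^t),e^{-t}),&\quad \cP(T)=\cK(g(T))\times(-T,T),\\[2pt]
a_t=\diag(e^t,\alpha_1(e^{-t}),\dots,\alpha_n(e^{-t})),&\quad \cP(T)=(-g(T),g(T))\times\cK(T).
\end{array}
$$
The functions $\log\alpha_i(e^t)$ increase and add up to $t$, so each of them is $1$-Lipschitz. The definitions give the following form of Dani's correspondence.

\begin{obs}\label{dani}
The system defining $\D^\eta[g]$ is solvable for a given $T$ if and only if the grid $u_x\Z^d-(\eta,0)$ has a point in $\cP(T)$ whose $\R^b$-component is nonzero.
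\end{obs}

We use the transference principle in its classical form \cite{C}. Here $\cP^\circ$ is the polar of a symmetric convex body $\cP$.

\begin{lem}\label{transference}
\begin{enumerate}
\item[(1)] There is a constant $C_d$ such that if $\Lambda^*\cap C_d\cP^\circ=\{0\}$, then every translate of $\cP$ meets $\Lambda$.
\item[(2)] If $y\in\Lambda^*\cap\delta\cP^\circ$ and $\Lambda-v$ meets $\cP$, then $\|y\cdot v\|\le\delta$.
\end{enumerate}
\end{lem}

We also use the mean value formulas of Siegel, Rogers and Schmidt (see \cite{AM}). A random lattice has a nonzero point in a Borel set $U$ with probability at most ${\rm vol}\,U$. For symmetric star-shaped $U$, the second moment formula gives
\begin{equation}\label{minkowski}
\mu\{\Lambda:\Lambda\cap U\ne\{0\}\}\asymp\min(1,{\rm vol}\,U).
\end{equation}

\subsection{Equidistribution}

For a word $w=i_1\dots i_N$ write $\phi_w=\phi_{i_1}\circ\dots\circ\phi_{i_N}$ as $\phi_w(x)=e^{-t_w}O_wx+b_w$, and let $\sigma_w=(\phi_w)_*\sigma$. Let $k_w$ act as $O_w$ on the $n$-dimensional factor of $\R^a\times\R^b$ and trivially on the other one. Then
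\begin{equation}\label{cocycle}
u_{\phi_w(x)}=k_wh_{-t_w}u_x\,g_w,\qquad\text{where}\quad g_w=k_w^{-1}h_{t_w}u_{b_w}=g_{i_N}\cdots g_{i_1}.
\end{equation}
We let $Pf(z)=\sum_ip_if(g_iz)$ be the corresponding Markov operator on $X$, $\widehat X$ or $\widehat X_q$.

\begin{thm}[B\'enard, He, Zhang \cite{BHZ2}]\label{BHZ}
There are $c,A>0$ such that for all $\Lambda\in X$, smooth $f$, $t\ge0$ and $N\ge0$,
\begin{align*}
\int f(h_tu_x\Lambda)\,d\sigma(x)&=\int f\,d\mu+O\big((\sys\Lambda)^{-A}\|f\|_l\,e^{-ct}\big),\\
P^Nf(\Lambda)&=\int f\,d\mu+O\big((\sys\Lambda)^{-A}\|f\|_l\,e^{-cN}\big).
\end{align*}
Moreover, the $r$-neighborhood of any affine hyperplane has $\sigma$-measure $O(r^c)$.
\end{thm}

This is stated in \cite{BHZ2} for columns. Passing to dual lattices, and permuting and changing signs of the coordinates, gives the statement for rows. The same applies to the next result, the nondivergence estimate for friendly measures.

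\begin{thm}[Kleinbock, Lindenstrauss, Weiss \cite{KLW}]\label{KLW}
Let $\sigma$ be as in Definition \ref{admissible}(b). There is $\gamma>0$ such that, uniformly in $t_1,\dots,t_n\ge0$,
$$\sigma\big\{x:\sys\big(\diag(e^{t_1},\dots,e^{t_n},e^{-\sum t_i})u_x\Z^d\big)<r\big\}\ll r^\gamma .$$
\end{thm}

The remaining two results are needed only for Theorem \ref{fixed}. The first follows from the theorems of Selberg and Kazhdan; for $\widehat X$ see \cite{KW19}.

\begin{thm}\label{mixing}
There is $\gamma>0$ such that $|\langle f\circ g,f\rangle|\ll|g|^{-\gamma}\cS(f)^2$ for every matrix $g$ of determinant $\pm1$ and every $f$ of mean zero on $X$, $\widehat X$ or $\widehat X_q$. The bound is uniform in $q$.
\end{thm}

\begin{thm}[W. Kim \cite{K}]\label{kim}
There is $c_0>0$ with the following property. Let $\Lambda$ lie in a fixed compact set, let $1\le Q\le e^{c_0t}$, and suppose that $\dist(qv,\Lambda)>e^{-c_0t}$ for $1\le q\le Q$. Then the Lebesgue average of $f(h_tu_x(\Lambda,v))$ over a fixed cube of vectors $x$ equals $\int_{\widehat X}f+O(\|f\|_l\,Q^{-c_0})$.
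\end{thm}

\subsection{Transference of measures}

For $E\subset X$ let $\partial_rE$ be the set of points whose open $r$-ball meets both $E$ and its complement. We call a sequence of measurable sets $E_k\subset X$ {\it regular} if
$$\sum_k\mu\big(\partial_{e^{-\varepsilon k}}E_k\big)<\infty\qquad\text{for every }\varepsilon>0 .$$

\begin{theorem}\label{targets}
Let $(\sigma,\alf)$ be admissible and $(E_k)$ be regular. The set of $x$ such that $a_ku_x\Z^d\in E_k$ for infinitely many $k$ has $\sigma$-measure $0$ if
\begin{equation}\label{blocks}
\sum_{j}\mu\Big(\bigcup_{2^j\le k<2^{j+1}}a_k^{-1}E_k\Big)
\end{equation}
converges, and $\sigma$-measure $1$ if it diverges.
\end{theorem}

The series \eqref{blocks} does not involve $\sigma$. In contrast with the Borel--Cantelli lemma of Kleinbock and Margulis \cite{KM}, the targets need not be neighborhoods of the cusp. Nothing is assumed about returns at nearby times, which are the main difficulty in \cite{KSY,SY}. These returns are absorbed by the unions in \eqref{blocks}.

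\section{Applications}\label{applications}

\subsection{The Cantor set}

For $n=1$ both exponents in \eqref{SYseries} equal $1$. Corollary \ref{explicit} and Theorem \ref{fixed} give the following.

\begin{corollary}
Let $\sigma$ be the natural measure on the middle-third Cantor set, let $s\in\R$ and $\eta\notin\Z$. Each of the inequalities
$$
T\min_{0<|q|<T}\|qx\|<1-\frac1{\log T\,(\log\log T)^s},
$$
$$
T\min_{0<|q|<T}\|qx-\eta\|<\log T\,(\log\log T)^{s}
$$
holds for all large $T$ either for $\sigma$-almost every $x$ or for $\sigma$-almost no $x$. The first holds almost surely exactly when $s>2$, and the second exactly when $s>1$.
\end{corollary}

\subsection{A logarithm law for covering}

Let $\varrho_x(T)=\max_\eta\min_{0<|q|<T}\|qx-\eta\|$ be the covering radius of an orbit segment of the translation by $x$ on $\R^n/\Z^n$. Theorem \ref{pairs} with $g(T)=(\log T)^{s}/T$ gives the next statement.

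\begin{corollary}
For every nondegenerate self-similar measure $\sigma$ and $\sigma$-almost every $x$,
$$\limsup_{T\to\infty}\frac{\log\big(T\varrho_x(T)^n\big)}{\log\log T}=1 .$$
\end{corollary}

\section{Proofs}\label{proofs}

We realize $x$ as $\lim_N\phi_{i_1\dots i_N}(0)$, where the letters $i_1,i_2,\dots$ are independent with law $(p_i)$. Conditionally on a prefix $w$, the law of $x$ is $\sigma_w$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Proof of Theorem \ref{targets}}

\begin{lemma}\label{cylinders}
Let $(\sigma,\alf)$ be admissible. There is $\delta>0$ such that for all large $t$ and all words $w$ with $t_w\le\delta t$,
$$\int f(a_tu_x\Z^d)\,d\sigma_w(x)=\int f\,d\mu+O\big(\|f\|_l\,e^{-\delta t}\big).$$
\end{lemma}

\begin{proof}
By duality it is enough to treat columns.

{\bf Case (a).} Write $a_t=Dh_{td/n}$. The matrix $D$ is diagonal, with entries between $e^{-\varepsilon_\sigma t}$ and $e^{\varepsilon_\sigma t}$. By \eqref{cocycle},
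$$a_tu_{\phi_w(x)}\Z^d=Dk_w\,h_{td/n-t_w}\,u_x\,g_w\Z^d .$$
We have $\|f\circ Dk_w\|_l\ll e^{2l\varepsilon_\sigma t}\|f\|_l$ and $\sys(g_w\Z^d)\gg e^{-t_w}$. The error in Theorem \ref{BHZ} is therefore $O(\|f\|_l\,e^{2l\varepsilon_\sigma t+(A+c)t_w-ct})$. Take $\varepsilon_\sigma=c/(4l)$, and then $\delta$ small.

{\bf Case (b).} Choose $0<\kappa\le1/2$ with $\alpha_i(e^t)\ge e^{\kappa t}$ for all $i$ and all large $t$. The matrix $a'=h_{-\kappa t}a_t$ has the form required in Theorem \ref{KLW}. Conjugation of $u_x$ by $a'$ multiplies each $x_i$ by a factor $M_i\ge e^{t/2}$. Choose integers $N_i$ with $\rho^{N_i}M_i\asymp1$. For small $\delta$ they exceed the length of $w$.

Split the $i$-th factor of $\sigma_w$ into cylinders of length $N_i$. Then $\sigma_w$ becomes an average of the laws of $x=x^0+\diag(\rho^{N_i})x'$, where $x'$ has law $\sigma$. For such $x$,
$$a'u_x\Z^d=Du_{x'}\Lambda^0,\qquad a_tu_x\Z^d=Dh_{\kappa t}u_{x'}\Lambda^0,\qquad \Lambda^0=D^{-1}a'u_{x^0}\Z^d ,$$
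where $D$ is a bounded diagonal matrix of determinant one.

Fix $\theta>0$ with $A\theta<c\kappa/2$. Theorem \ref{BHZ} gives the desired estimate for each piece with $\sys\Lambda^0\ge e^{-\theta t}$. On the other pieces $\sys(a'u_x\Z^d)\ll e^{-\theta t}$. Since $\sigma_w\le e^{C\delta t}\sigma$, Theorem \ref{KLW} bounds their total mass by $O(e^{C\delta t-\gamma\theta t})$. This is $O(e^{-\delta t})$ if $\delta$ is small.
\end{proof}

{\bf Proof of Theorem \ref{targets}.} Fix an integer $L\ge2$ with $L>8l/\delta$. Put $K_j=2^{j/L}$ and
$$B_j=\bigcup_{K_j\le k<K_{j+1}}a_{K_j}a_k^{-1}E_k,\qquad A_j=\{x:a_{K_j}u_x\Z^d\in B_j\}.$$
The set in the theorem is $\limsup A_j$. Each dyadic block of indices $k$ consists of $L$ of the new blocks. Hence $\sum\mu(B_j)$ converges if and only if \eqref{blocks} does.

Let $r_j=e^{-4K_j/L}$. For $k$ in the $j$-th block we have $k-K_j\le K_j/L$, so $a_ka_{K_j}^{-1}$ stretches distances by at most $e^{2K_j/L}$. A ball which meets $B_j$ and its complement also meets some $a_{K_j}a_k^{-1}E_k$ and its complement. Therefore, for large $j$,
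$$\mu(\partial_{2r_j}B_j)\le\sum_{K_j\le k<K_{j+1}}\mu\big(\partial_{e^{-k/L}}E_k\big).$$
By regularity, the numbers $\beta_j=\mu(\partial_{2r_j}B_j)+e^{-\delta K_j/2}$ are summable.

Convolve the indicators of $B_j$ and $\partial_{2r_j}B_j$ with a smooth probability density supported in the $r_j$-ball of the group. We obtain functions $f_j,f_j'$ with $C^l$ norms $O(r_j^{-l})=O(e^{\delta K_j/2})$, and
$$|1_{B_j}-f_j|\le1_{\partial_{r_j}B_j}\le f_j' .$$
Let $w(j)$ be the shortest prefix with $t_{w(j)}\ge\delta K_j/2$. These prefixes generate increasing $\sigma$-algebras $\mathcal F_j$. For large $j$, Lemma \ref{cylinders} gives
\begin{equation}\label{conditional}
\PP(A_j\mid\mathcal F_j)=\mu(B_j)+O(\beta_j),\qquad \PP\big(a_{K_j}u_x\Z^d\in\partial_{r_j}B_j\big)=O(\beta_j).
\end{equation}
This proves the convergence case.

Choose $J$ with $\delta2^{J/L}\ge8$. Let $A_j'$ be the event obtained from $A_j$ by replacing $x$ with $b_{w(j+J)}$. It belongs to $\mathcal F_{j+J}$. The replacement moves $x$ by $O(e^{-4K_j})$, so it moves $a_{K_j}u_x\Z^d$ by $O(e^{-2K_j})$, which is less than $r_j$. By \eqref{conditional}, $\sum_j\PP(A_j\triangle A_j')<\infty$. It follows that almost surely
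$$\sum_j\big|\PP(A_j'\mid\mathcal F_j)-\mu(B_j)\big|<\infty .$$
If $\sum\mu(B_j)$ diverges, it diverges along some residue class modulo $J$. Along this class, L\'evy's conditional Borel--Cantelli lemma shows that almost surely infinitely many $A_j'$ occur. The same then holds for $A_j$. \qed

\subsection{Proof of Theorem \ref{homogeneous}}

The targets in this problem are unions over a continuous range of $T$, and $g$ is arbitrary. We first check that they are regular.

\begin{lemma}\label{boundary}
Let $0<c_1<C_1$. Consider a family of bodies $D\cK\times(-z,z)$, where $z$ and the entries of the diagonal matrix $D$ lie in $[c_1,C_1]$. Suppose that the matrices $D$ are totally ordered entrywise and that the sets $D\cK$ are nested accordingly. Let $E$ be the set of lattices which meet some body of the family only at $0$. Then $\mu(\partial_rE)\ll r^{1/4}$, with a constant depending only on $c_1$, $C_1$ and $\cK$.
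\end{lemma}

\begin{proof}
Let $E(\lambda)$ be the set defined by the bodies dilated by $\lambda$. As $\partial_rE\subset E(1-Cr)\setminus E(1+Cr)$, it suffices to bound the measure of $E(1-r)\setminus E(1+r)$ for small $r$.

Let $z_0$ be the infimum of the heights in the family. For $z>z_0$ let $D_z$ be the infimum of $D$ over the bodies of height at most $z$. Let $N_z$ be the norm with unit ball $D_z\cK$; it is non-decreasing in $z$. Write vectors as $v=(v',v_d)$, and fix a cube $\mathcal B$ containing the doubles of all the bodies.

Let $\Lambda\in E(1-r)\setminus E(1+r)$. Then $\sys\Lambda\gg1$, and the following hold.
\begin{enumerate}
\item[(i)] There is $z_1\in[z_0,C_1]$ such that every nonzero $v\in\Lambda$ with $|v_d|<(1-r)z_1$ satisfies $N_z(v')\ge1-r$ for all $z>z_1$.
\item[(ii)] For each $z>z_0$ there is a nonzero $v\in\Lambda\cap\mathcal B$ with $|v_d|\le(1+r)z$ and $N_z(v')\le1+r$.
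\end{enumerate}
Let $h$ be the least number which is at least $(1-r)z_1$ in the finite set
$$H(\Lambda)=\{4C_1\}\cup\{|w_d|:w\in\Lambda\cap\mathcal B\},$$
and put $z=h/(1+2r)$. Then $(1+5r)z>z_1$.

Call a number $h$ with $(1+5r)z>z_0$ {\it exceptional} if $z\le z_0$, or if some entry of $D_z$ exceeds the corresponding entry of $D_{(1+5r)z}$ by more than $\sqrt r$. The entries are bounded and monotone, so the exceptional numbers form a set of length $O(\sqrt r)$. This set does not contain $4C_1$. By Siegel's formula we may discard, at the cost of measure $O(r^{1/4})$, all lattices having a nonzero $w\in\mathcal B$ for which $|w_d|$ is exceptional or at most $r^{1/4}$.

For a remaining $\Lambda$ take $v$ from (ii). Since $|v_d|<h$, the choice of $h$ gives $|v_d|<(1-r)z_1$. By (i), $N_{(1+5r)z}(v')\ge1-r$. As $h$ is not exceptional, we conclude that
\begin{equation}\label{coincidence}
N_{h/(1+2r)}(v')=1+O(\sqrt r),\qquad |v_d|>r^{1/4}
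\end{equation}
for some $v\in\Lambda\cap\mathcal B$ and $h\in H(\Lambda)$.

Now apply to an arbitrary lattice the shears $(v',v_d)\mapsto(v'+sv_d,v_d)$ with $s\in[0,1]^n$. They do not change last coordinates. If some image has systole $\gg1$, only $O(1)$ vectors can enter $\mathcal B$. For each of the $O(1)$ possible choices of $v$ and $h$, the condition \eqref{coincidence} holds on a set of $s$ of measure $O(r^{1/4})$. The shears preserve $\mu$, so Fubini's theorem finishes the proof.
\end{proof}

{\bf Proof of Theorem \ref{homogeneous}.} The volume of $\cP(T)$ is a constant multiple of $Tg(T)$. By Minkowski's theorem, there is $C_0$ such that the system is solvable for all $x$ when $T$ is large and $Tg(T)>C_0$. Choose $c_2>0$ so that the volume is $1/2$ when $Tg(T)=c_2$.

Suppose first that $Tg(T)\ge c_2$ for all large $T$. Consider the family of bodies $a_k\cP(T)$ with $e^k\le T<e^{k+1}$ and $Tg(T)\le C_0$. Up to the order of the coordinates, it satisfies the assumptions of Lemma \ref{boundary} with constants independent of $k$. So the corresponding sets $E_k$ form a regular sequence.

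For these $T$ and large $k$, a nonzero point of $u_x\Z^d$ in $\cP(T)$ has a nonzero $\R^b$-component. By Observation \ref{dani}, $x\notin\D^0[g]$ if and only if $a_ku_x\Z^d\in E_k$ infinitely often. Apply Theorem \ref{targets} to $\sigma$ and to Lebesgue measure on $[0,1]^n$. The series is the same for both, and $\D^0[g]$ is $\Z^n$-periodic, so the theorem follows.

Otherwise there are $T_i\to\infty$, lying in distinct intervals $[e^{k_i},e^{k_i+1})$, with $g(T_i)<c_2/T_i$. Define $E_{k_i}$ by the single body $a_{k_i}\cP(T_i)$ with $g(T_i)$ increased to $c_2/T_i$, and let the other $E_k$ be empty. Then $\mu(E_{k_i})\ge1/2$ by Siegel's formula. So \eqref{blocks} diverges, and $\D^0[g]$ is null for both measures. \qed

\subsection{Proof of Theorem \ref{pairs}}

We follow the transference approach of \cite{N}, with Theorem \ref{targets} in place of the Khintchine--Groshev theorem. If \eqref{KWseries} converges, then $Tg(T)\to\infty$. If it diverges, it still diverges for the larger function $\max(g(T),1/T)$. So we may assume that $Tg(T)\ge1$.

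The body $\cP(T)$ is a diagonal image of a fixed body. Let $\cR(T)$ be the image of $[-1,1]^d$ under the inverse diagonal map. It is comparable with $\cP(T)^\circ$, and its volume is $2^d/(Tg(T))$. Moreover $\cR(T)\subset e\,\cR(e^k)$ for $e^{k-1}\le T\le e^k$. For $\delta>0$ let $W(\delta)$ be the set of $x$ such that $(u_x\Z^d)^*$ has a nonzero point in $\delta\cR(e^k)$ for infinitely many $k$.

\begin{lemma}\label{khintchine}
For every $\delta>0$, $\sigma(W(\delta))$ equals $0$ if \eqref{KWseries} converges and $1$ if it diverges.
\end{lemma}

\begin{proof}
Let $E_k$ be the set of lattices whose dual has a nonzero point in the box $\delta a_k^{-1}\cR(e^k)$. These boxes are uniformly bounded. So Siegel's formula gives $\mu(\partial_rE_k)\ll r$, and the sequence is regular.

The $\R^b$-factors of the boxes $\cR(e^k)$ are nested, and their volumes decrease by the factor $e$ at each step. Hence a fixed proportion of each box lies outside all later ones. By \eqref{minkowski}, the $j$-th term of \eqref{blocks} is comparable with
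$$\min\Big(1,\sum_{2^j\le k<2^{j+1}}\frac1{e^kg(e^k)}\Big).$$
Since $g$ is monotone, the sum of these terms converges if and only if \eqref{KWseries} does. It remains to apply Theorem \ref{targets}.
\end{proof}

Suppose that \eqref{KWseries} converges, and take $\delta$ large. By Lemmas \ref{khintchine} and \ref{transference}(1), for $\sigma$-almost every $x$ and all large $T$ every translate of $\frac14\cP(T)$ meets $u_x\Z^d$. The body $\cP(T)$ contains such a translate on which the $\R^b$-component does not vanish. Hence $x\in\D^\eta[g]$ for every $\eta$.

Suppose that \eqref{KWseries} diverges. Then almost every $x$ lies in $W(1/j)$ for all $j$. For such $x$ choose $k_j\to\infty$ and nonzero dual vectors
$$(\y_j,\ \q_j-\Theta^\top\y_j)\in j^{-1}\cR(e^{k_j}),\qquad \y_j\in\Z^a,\quad\q_j\in\Z^b .$$
Their second components are smaller than $1$, so $\y_j\neq0$. By Lemma \ref{transference}(2), $x\in\D^\eta[g]$ implies $\|\y_j\cdot\eta\|\to0$.

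Let $\nu$ be a nondegenerate self-similar measure on $\R^a$, and let $0\ne\y\in\Z^a$. Split $\nu$ into cylinders of size comparable with $1/|\y|$. Each cylinder meets $O(1)$ of the slabs which form the set $\{\|\y\cdot\eta\|\le\varepsilon\}$, and their relative width is $O(\varepsilon)$. By the last assertion of Theorem \ref{BHZ}, this set has $\nu$-measure $O(\varepsilon^c)$, uniformly in $\y$. Fatou's lemma gives $\nu\{\eta:\|\y_j\cdot\eta\|\to0\}=0$. \qed

\subsection{Proof of Theorem \ref{fixed}}

The convergence case is contained in Theorem \ref{pairs}. For divergence we must find short dual vectors $y$ whose product with the given shift is not close to an integer.

Fix a word $w_0$. Until the end of the paper, probabilities are conditioned on the prefix $w_0$. Consider the random walk
$$z_N=(\Lambda_N,v_N)=g_{i_N}\cdots g_{i_1}\big(\Z^d,(\eta,0)\big)\in\widehat X .$$

For small $r$ choose a smooth function $0\le\varphi_r\le1$ on $X$ with the following properties. On its support, $\Lambda^*$ has a shortest vector $\pm y_\Lambda$ of length between $r/4$ and $r$, and all vectors independent of it have length at least $2r$. Furthermore
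$$\int\varphi_r\,d\mu\asymp r^d,\qquad\|\varphi_r\|_l\ll1,\qquad\cS(\varphi_r)^2\ll r^d .$$
Such a function is obtained by convolving the indicator of a slightly smaller set with a fixed bump. Put
$$f_r(\Lambda,v)=\varphi_r(\Lambda)\cos(2\pi\,y_\Lambda\cdot v).$$

\begin{proposition}\label{key}
Let $r_0$ be small, $K\to\infty$ and $1/K\le r\le r_0$. For all but $o(K)$ of the integers $N\in[K,2K)$,
$$|\E f_r(z_N)|\le\Big(\frac13+o(1)\Big)\int\varphi_r\,d\mu .$$
\end{proposition}

When $\eta$ is very close to a rational point, we work on a congruence cover. Otherwise we show that, in the sense of entropy, the law of $z_N$ is almost invariant under all translations $u_x$. This makes Theorem \ref{kim}, which is about Lebesgue measure, applicable.

The distinction between nearly rational shifts and the others is modeled on \cite{BFLM}. The projection inequality in Step 4 is an entropy form of the subcritical estimates of B\'enard and He \cite{BH}. Step 5 uses the inequality of Kaimanovich and Vershik \cite{KV} together with the central limit theorem, as in the work of Hochman \cite{H}.

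\begin{proof}
{\bf Step 1: Small exceptional sets.} Let $w,w'$ be independent words of length $L$. The similarity $\phi_w^{-1}\phi_{w'}$ has a translation part of size about $e^{t_w}|b_w-b_{w'}|$. By the last assertion of Theorem \ref{BHZ}, this is exponentially large in $L$, except with exponentially small probability. The same is then true of $|g_{w'}g_w^{-1}|$. Expanding the square and using Theorem \ref{mixing}, we find $\kappa>0$ such that
\begin{equation}\label{gap}
\|P^Lf\|_{L^2}\ll e^{-\kappa L}\cS(f)
\end{equation}
for all $f$ of mean zero on $X$, $\widehat X$ or $\widehat X_q$.

For $f=f_r$ or $f=\varphi_r$, on any of these spaces, put
$${\rm Bad}_L(f)=\Big\{z:\Big|P^Lf(z)-\int f\Big|>e^{-\kappa L/2}\Big\}.$$
The function $P^Lf$ is $e^{CL}$-Lipschitz. So \eqref{gap} shows that for some $C_2$
\begin{equation}\label{bad}
\text{the $e^{-C_2L}$-neighborhood of ${\rm Bad}_L(f)$ has measure }O(e^{-\kappa L}).
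\end{equation}

\medskip
{\bf Step 2: The nearly rational range.} Let $\eta_0$ be a rational point closest to $\eta$ among those with denominator at most $e^{\sqrt K}$, and let $q$ be its least denominator. Put $\chi=-\sum p_i\log\rho_i$, and define $N_*\le\infty$ by $|\eta-\eta_0|=e^{-\lambda_+\chi N_*}$. The matrix $g_w$ multiplies Euclidean lengths in $\R^a\times\{0\}$ by exactly $e^{\lambda_+t_w}$.

Let $K\le N\le\min(2K,N_*-K^{3/4})$. Then $q\ge2$ for large $K$, because $\eta\notin\Z^a$. By Hoeffding's inequality, replacing $\eta$ with $\eta_0$ changes $\E f_r(z_N)$ by $O(e^{-c\sqrt K})$. After this replacement the walk lives on $\widehat X_q$.

Take $L=\lfloor\varepsilon K\rfloor$ with $\varepsilon$ small. The neighborhood in \eqref{bad} projects to a subset of $X$ of measure $O(q^de^{-\kappa L})$. By smoothing and Theorem \ref{BHZ}, the probability that $z_{N-L}\in{\rm Bad}_L(f_r)$ is $O(e^{-cK})$. Thus
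$$\E f_r(z_N)=\int_{\widehat X_q}f_r+O(e^{-c\sqrt K}).$$
The vector $y_\Lambda$ is primitive. So the mean of $\cos(2\pi y_\Lambda\cdot v)$ over the points $v$ of order $q$ is $\prod_{p\mid q}(1-p^d)^{-1}$ if $q$ is squarefree, and $0$ otherwise. Its modulus is at most $1/3$, which proves the estimate for these $N$.

From now on $\max(K,N_*+K^{3/4})\le N<2K$.

\medskip
{\bf Step 3: The walk avoids torsion points.} Let $K^{1/4}\le j\le K^{1/2}$ and $\beta=c_0/10$. We claim that for a small constant $\beta'>0$, with probability $1-o(1)$,
\begin{equation}\label{generic}
\dist(qv_N,\Lambda_N)>e^{-\beta j}\qquad\text{for all }1\le q\le e^{\beta'j}.
\end{equation}
With probability $1-o(1)$ we have $\sys\Lambda_i\ge K^{-C}$ for all $i\le N$. This is trivial for $i$ up to a large multiple of $\log K$, and follows from Theorem \ref{BHZ} for the other $i$.

Suppose that $qv_N$ has a representative $e_N\in\R^d$ of length at most $e^{-\beta j}$. Pull it back along the walk to representatives $e_i$ of $qv_i$. If all $e_i$ have length at most $e^{-\beta j/2}$, then $e_0=(q\eta-{\bf p},0)$ with ${\bf p}\in\Z^a$. It follows that $e^{\lambda_+t_w}|\eta-\eta_0|\le1$ for $w=i_1\dots i_N$. Since $N\ge N_*+K^{3/4}$, this event has probability $o(1)$.

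Otherwise $|e_i|\asymp e^{-\beta j/2}$ for some $i$. By the bound on the systole, such a representative is determined by $q$ and $z_i$. The word $w'=i_{i+1}\dots i_N$ then contracts it by a factor $O(e^{-\beta j/2})$. This requires both $e^{-t_{w'}}\ll e^{-\beta j/2}$ and that the $\R^a$-component of $u_{b_{w'}}e_i$ be $O(e^{-\beta j/2}|e_i|)$. So the cylinder of $w'$ lies within $O(e^{-\beta j/2})$ of a hyperplane determined by $e_i$. The conditional probability of this is $O(e^{-c\beta j/2})$. Summing over $q$ and $i$ proves \eqref{generic}.

\medskip
{\bf Step 4: The walk forgets its last letters.} Split the range of $N$ into blocks of length $\lfloor K^{2/3}\rfloor$, and consider one block. At its first step, Theorem \ref{BHZ} shows that the law of $\Lambda_N$ is within Prokhorov distance $e^{-cK}$ of $\mu$. So we can modify $z_N$, independently of the later letters, to make the law of $\Lambda_N$ exactly $\mu$. Outside an event of probability $e^{-cK}$, the modification has size at most $e^{-cK}$.

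This perturbation stays exponentially small throughout the block. It affects neither \eqref{generic}, up to a constant factor, nor the desired estimate. Hence we may assume that every $\Lambda_N$ in the block has law $\mu$.

Write $H$ for Shannon entropy and $I$ for mutual information. Let $[v]_j$ be the cell containing $v$ in a partition of $\R^d/\Lambda$ at scale $e^{-j}$. We use the same notation in $\widehat X$ and in $\R^n$. As $\log\sys$ is $\mu$-integrable, the choice of partitions changes entropies only by $O(1)$. Put
$$F_N(j)=H([v_N]_j\mid\Lambda_N),\qquad 0\le F_N(j)\le dj+O(1).$$

Let $s=j/2$, let $w$ be the word formed by the $m=\lfloor s/\chi\rfloor$ letters after step $N$, and let $N'=N+m$. By the law of large numbers, $t_w=s+o(j)$ with probability $1-o(1)$. Since $\mu$ is invariant, $\Lambda_{N'}$ is independent of $w$. Therefore
\begin{equation}\label{information}
I_N(j):=I\big(w;\ \Lambda_{N'},[v_{N'}]_j\big)=F_{N'}(j)-H\big([g_wv_N]_j\mid\Lambda_N,w\big).
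\end{equation}

Put $j_1=j-\lambda_-s$ and $j_2=j+\lambda_+s$. Let $\pi_b(v)$ be the $\R^a$-component of $u_bv$. Up to entropy $o(j)$, knowing $[g_wv]_j$ amounts to knowing $[v]_{j_1}$ and, inside this cell, $\pi_{b_w}(v)$ at scale $e^{-j_2}$.

Take $d$ independent copies $b_1,\dots,b_d$ of $b_w$. Their laws tend to $\sigma$. So with probability as close to $1$ as we wish, they span a simplex of volume bounded below. For rows, the $\pi_{b_i}$ are then coordinates on $\R^d$, and we use subadditivity of entropy. For columns, their kernels are the axes of a coordinate system, and we use Shearer's inequality. In both cases the mean conditional entropy of the projections is at least $a/d=\lambda_-$ times that of $[v]_{j_2}$, up to $O(1)$. Hence
$$H\big([g_wv_N]_j\mid\Lambda_N,w\big)\ge F_N(j_1)+\lambda_-\big(F_N(j_2)-F_N(j_1)\big)-o(j).$$

Let $j\Psi(j)$ be the average of $F_N(j)$ over the block; the function $\Psi$ is bounded. Since $m=o(K^{2/3})$, \eqref{information} shows that the average of $I_N(j)/j$ over the block is at most
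$$\Psi(j)-\lambda_+\Big(1-\frac{\lambda_-}2\Big)\Psi(j_1)-\lambda_-\Big(1+\frac{\lambda_+}2\Big)\Psi(j_2)+o(1).$$
The two coefficients add up to $1$, and $j_1/j$, $j_2/j$ are constants. So the logarithmic average of this expression over $K^{1/4}\le j\le K^{1/2}$ is $o(1)$. As $I_N(j)\ge0$, we can fix $j$ in this range such that
\begin{equation}\label{forget}
I_N(j)=o(j)
\end{equation}
for all but a proportion $o(1)$ of the $N$ in the block. Fix such an $N$, not among the last $O(j)$ of the block, and write $Z=z_N$.

\medskip
{\bf Step 5: From $\sigma$ to Lebesgue measure.} In this step and the next, brackets mean $[\,\cdot\,]_s$. Let $x=\phi_w(x')$, where $x'$ is independent with law $\sigma$. Then $x$ has law $\sigma$ and is independent of $Z$. With probability $1-o(1)$, the point $u_xZ$ lies within $e^{-s+o(j)}$ of
$$u_{b_w}Z=k_wh_{-t_w}z_{N'} .$$
The pair $(k_w,t_w)$ takes only $j^{O(1)}$ values, because the $O_i$ generate a virtually abelian group. So $[u_xZ]$ is determined by $\Lambda_{N'}$ and $[v_{N'}]_j$ up to entropy $o(j)$. By \eqref{forget},
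$$I(x;[u_xZ])=o(j).$$

We use two elementary facts. Let $Y,Y'$ be bounded random vectors, and let $Z'$ be a random grid whose lattice has law $\mu$, all three independent. Then
\begin{align*}
I(Y;[u_YZ'])&=H[u_YZ']-H[Z']+O(1),\\
I(Y;[u_{Y+Y'}Z'])&\le I(Y;[u_YZ'])+O(1).
\end{align*}
The first holds because bounded translations distort cells by a bounded amount. The second is the data processing inequality. Let $S_k$ be the sum of $k$ independent copies of $x$. Adding the summands one at a time, we get for each fixed $k$
\begin{equation}\label{KV}
H[u_{S_k}Z]\le H[Z]+o(j).
\end{equation}

Next, for every $\theta>0$ there is $k$ such that
\begin{equation}\label{clt}
H[S_k]\ge(n-\theta)s-O_k(1).
\end{equation}
Indeed, fix a large $R$. For $i\ge0$, condition each summand on its cylinder of size comparable with $e^{-i}/\sqrt k$. Since $\sigma$ is nondegenerate, the conditional covariance of $e^iS_k$ is comparable with the identity. For large $k=k(R)$, the Berry--Esseen theorem shows that the conditional law of $e^iS_k$ is close to a Gaussian on cells of size $e^{-R}$, uniformly in $i$. Conditioning does not increase entropy, so $H([S_k]_{i+R}\mid[S_k]_i)\ge nR-C$ with $C$ independent of $R$. Summing over the multiples $i$ of $R$ gives \eqref{clt}.

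Let $U$ be uniform on $[0,1]^n$ and independent of everything else. By data processing and \eqref{clt},
$$H[u_{U+S_k}Z]-H[u_{S_k}Z]\le I(U;[U+S_k])+O_k(1)\le\theta s+O_k(1).$$
Also $H[u_UZ]\le H[u_{U+S_k}Z]+O_k(1)$. Since $\theta$ is arbitrary, \eqref{KV} yields
\begin{equation}\label{saturated}
I(U;[u_UZ])=o(j).
\end{equation}

\medskip
{\bf Step 6: Conclusion.} Let $L=\lfloor\varepsilon j\rfloor$ with $\varepsilon$ a small constant, let $M=\lfloor j/(4\chi)\rfloor$, and write ${\rm Bad}={\rm Bad}_L(f_r)\subset\widehat X$. We claim that
\begin{equation}\label{rare}
\PP(z_{N+M}\in{\rm Bad})=o(1).
\end{equation}
Suppose that this probability is at least $2\theta>0$. Let $w$ now be the word of the $M$ letters after step $N$, and put $Z'=u_{b_w}Z$. Then $z_{N+M}=k_w^{-1}h_{t_w}Z'$. With probability at least $\theta$, all of the following hold: $z_{N+M}\in{\rm Bad}$, $j/5\le t_w\le j/3$, the lattice $\Lambda_N$ lies in a compact set depending on $\theta$, and \eqref{generic} is true. Call this event $\mathcal E$.

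In each cell which $u_UZ'$ can visit on $\mathcal E$, choose one such value $z^*$. On $\mathcal E$, the point $k_w^{-1}h_{t_w}u_{-U}z^*$ lies within $O(e^{j/3-s})=O(e^{-j/6})$ of ${\rm Bad}$. By \eqref{generic}, Theorem \ref{kim} applies to $z^*$ with $t=t_w$ and $Q=e^{\beta'j}$. Apply it to a smooth majorant of this neighborhood of ${\rm Bad}$, of $C^l$ norm $e^{CL}$, and use \eqref{bad}. Then sum over the $j^{O(1)}$ values of $(k_w,t_w)$.

If $\varepsilon$ is small, we find that on $\mathcal E$ the vector $U$ lies in a set of Lebesgue measure at most $e^{-\kappa L/2}$ which is determined by $[u_UZ']$. So an event has probability at least $\theta$ for the joint law of $U$ and $[u_UZ']$, and at most $e^{-\kappa L/2}$ for the product of their laws. Therefore
$$I(U;[u_UZ'])\ge\theta\kappa L/2-\log2 .$$
But $b_w$ is bounded and independent of $(U,Z)$, so the left side is $o(j)$ by \eqref{saturated}. This contradiction proves \eqref{rare}.

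The function $f_r$ has mean zero on $\widehat X$, so $|P^Lf_r|\le e^{-\kappa L/2}$ outside ${\rm Bad}$. On ${\rm Bad}$ we use $|P^Lf_r|\le P^L\varphi_r$ and apply \eqref{gap} on $X$, recalling that $\Lambda_{N+M}$ has law $\mu$. We obtain
$$|\E f_r(z_{N+M+L})|\le\PP(z_{N+M}\in{\rm Bad})\int\varphi_r\,d\mu+O(e^{-\kappa L/2})=o\Big(\int\varphi_r\,d\mu\Big),$$
because $L\gg K^{1/4}$ and $r\ge1/K$. The indices $N+M+L$ cover all but a proportion $o(1)$ of the block, which proves the proposition.
\end{proof}

{\bf Proof of Theorem \ref{fixed}.} Suppose that \eqref{KWseries} diverges, and put $G(T)=Tg(T)$. For $K$ a power of $2$ and $K\le N<2K$ let
$$r_N=\min\big(r_0,\ c_3\,G(e^{C_3K})^{-1/d}\big),$$
where $c_3$ is small and $C_3$ is large. Since $G$ is monotone, $\sum r_N^d=\infty$. Discard the blocks with $r_N<1/K$; their contribution to this sum is finite. For the remaining $N$ write $\varphi_N=\varphi_{r_N}$ and $\mu_N=\int\varphi_N\,d\mu$, and put
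$$Y_N=\varphi_N(\Lambda_N)\,1\{\|y_{\Lambda_N}\cdot v_N\|\ge1/6\}.$$

Suppose that $Y_N>0$. By Lemma \ref{transference}(2), the grid $\Lambda_N-v_N$ misses a centered cube of radius $\gg1/r_N$. By \eqref{cocycle}, so does the grid $h_t(u_x\Z^d-(\eta,0))$, where $t=t_{i_1\dots i_N}\asymp K$. Denote this radius by $R\asymp1/r_N$.

Choose $T$ so that the $\R^b$-factor of $h_t\cP(T)$ has radius $R$. Then $e^{cK}\le T\le e^{C_3K}$, so $G(T)\le R^d$ if $c_3$ is small. Comparing volumes, we see that the $\R^a$-factor has radius at most $R$. Hence \eqref{classical} has no solution for this $T$. It is thus enough to show that $Y_N>0$ infinitely often.

We have $1-\cos2\pi\xi\le\frac12+\frac32\,1\{\|\xi\|\ge1/6\}$. By Theorem \ref{BHZ} and Proposition \ref{key}, it follows that $\E Y_N\ge(\frac19-o(1))\mu_N$ for all but a proportion $o(1)$ of each block.

For $N\le N'$ we have $\E Y_NY_{N'}\le\E\big(\varphi_N\cdot P^{N'-N}\varphi_{N'}\big)(\Lambda_N)$. Fix a small $\varepsilon>0$. If $N'-N\le\varepsilon N$, apply Theorem \ref{BHZ} to this product and then use \eqref{gap}. Otherwise apply Theorem \ref{BHZ} first to $\varphi_{N'}$ and then to $\varphi_N$, noting that $\sys\Lambda\ge N^{-C}$ on the support of $\varphi_N$. In both cases
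$$\E Y_NY_{N'}\le\mu_N\mu_{N'}+O\big(e^{-\kappa(N'-N)}\sqrt{\mu_N\mu_{N'}}+e^{-cN}\mu_{N'}+e^{-cN'}\big).$$
Let $\Sigma$ be the sum of $\mu_N$ up to the end of a block; it tends to infinity. The corresponding sum of the $Y_N$ has mean at least $(\frac19-o(1))\Sigma$ and second moment at most $\Sigma^2+O(\Sigma)$. By the Paley--Zygmund inequality, $\sum Y_N=\infty$ with probability at least $1/81$.

We have shown that $\PP(x\notin\D^\eta[g]\mid w_0)\ge1/81$ for every word $w_0$. By L\'evy's zero-one law, $\sigma(\D^\eta[g])=0$. \qed

\end{document}
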